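# CLASSICAL TWO-GENERATOR $T$-SCHOTTKY GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilman and Waterman determined which groups with two parabolic generators are classical $T$-Schottky, and which are non-separating disjoint circle (nsdc) groups. Both loci are bounded by parabolas. We give necessary and sufficient inequalities for both properties for every marked two-generator group, and an explicit unmarked classification when only one generator is assumed parabolic.

In genus two Schottky space the two loci behave differently. The boundary of the nsdc locus is locally semialgebraic. The boundary of the classical locus has the Hausdorff dimension of a hypersurface, but it is not piecewise analytic: it has a logarithmic singularity at an explicit non-classical Schottky group.

## 1 Introduction

This paper concerns two classes of two-generator Möbius groups whose discreteness is exhibited by a configuration of circles. A *disc* is always an open round disc in $\hat{\mathbb C}$, so disjoint discs may be tangent. Generators are assumed to have no common fixed point.

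### 1.1 $T$-Schottky groups

**Definition 1.1.** The group $G=\langle A,B\rangle$ is **marked classical $T$-Schottky** if there are disjoint discs $D_1,\dots,D_4$ such that $A$ maps the exterior of $D_1$ onto $D_2$, and $B$ maps the exterior of $D_3$ onto $D_4$. It is **classical $T$-Schottky**, or briefly **classical**, if this holds for some pair of generators.

Marden [M] showed that not all Schottky groups can be defined by circles. Constructions are due to Yamamoto [Y] and to Hidalgo and Maskit [HM], and limits of classical groups were studied in [JMM]. Sufficient conditions for being classical include those of Button [Bu], for Fuchsian groups, and of Hou [H], for limit sets of small dimension.

The closest earlier result is the exact description of Gilman and Waterman [GW, Theorem 4.2]. For two parabolic generators whose commutator has trace $2+4\lambda^2$, the group is classical precisely when $|\lambda|+|\operatorname{Im}\lambda|\ge2$.

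We drop first one and then both of the parabolic hypotheses. The results are stated in Section 4.3.

### 1.2 Non-separating disjoint circle groups

There is a unique half-turn $E$ for which $P=EA$ and $Q=EB$ are half-turns [F]. We call $E$ the **center** of the marking $(A,B)$. For a half-turn $R$, let $L_R$ be its axis in upper half-space $\mathbb H$. An **$R$-disc** is a disc whose boundary contains both ends of $L_R$.

**Definition 1.2** (Gilman [G]). The triple $(P,E,Q)$ is **nsdc** if there are a $P$-disc, an $E$-disc and a $Q$-disc which are pairwise disjoint. The group is **nsdc** if the triple of some generating pair is.

Gilman and Keen [GK] parametrized the nsdc groups sharing three given circles. With two parabolic generators, the group is nsdc precisely when $|\lambda|+|\operatorname{Re}\lambda|\ge4$ [GW].

## 2 Method

We represent discs by their Lorentz normals. This device is standard, and Hou [H] also states a criterion for round domains in these terms. We write disjointness as a linear matrix inequality. Configurations can then be averaged, and a separation argument turns their non-existence into an inequality for points on the axes.

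To remove the marking we descend in the tree of generating pairs, in the manner of Bowditch [Bo]. A geodesic meeting the three axes of a triple excludes two whole branches of this tree. This lets us control all markings of a given group.

## 3 Preliminaries

**3.1 Half-turns.** Taking $R(z)=-z$, one sees two facts which we use without further comment. The half-turn $R$ interchanges each $R$-disc with its exterior. A disc is disjoint from its $R$-image if and only if it contains neither fixed point of $R$.

**3.2 Hermitian matrices.** Let $V$ be the space of Hermitian matrices
$$X=\begin{pmatrix}X_1&\xi\\ \bar\xi&X_2\end{pmatrix}=(X_1,X_2,\xi),\qquad \langle X,X\rangle=\det X,$$
with the action $X\mapsto gXg^*$ of $SL(2,\mathbb C)$. We write $X\ge0$ for positive semidefinite and $X>0$ for positive definite.

The point $(z,h)\in\mathbb H$ is identified with $(|z|^2+h^2,1,z)/h$, so that $\langle p,q\rangle=\cosh d(p,q)$. Points of $\hat{\mathbb C}$ are null rays, $z$ being the ray of $(|z|^2,1,z)$. If $\langle u,u\rangle<0$, the inequality $\langle u,\cdot\rangle<0$ defines a disc $D_u$.

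A half-turn $R$ has orthogonal eigenplanes $V_R^\pm$. The positive definite elements of $V_R^+$ are the positive multiples of points of $L_R$. The form is negative definite on $V_R^-$, whose non-zero elements define exactly the $R$-discs.

**Lemma 3.1.** *If $u+v\ge0$, then $D_u\cap D_v=\emptyset$. The converse holds when $\langle u,u\rangle=\langle v,v\rangle=-1$.*

**Proof.** The first assertion is clear. For the converse, move the discs to $\{|z|<r\}$ and $\{|z|>1/r\}$ with $r\le1$, or to $\{\pm\operatorname{Re}z>1\}$. The pairings of $2u$ and $2v$ with $(|z|^2,1,z)$ are then $|z|^2/r-r$ and $1/r-r|z|^2$, or $2\mp2\operatorname{Re}z$. In each case the sum is non-negative. □

**Lemma 3.2.** *Let $(\Lambda_1,\dots,\Lambda_k)$ be an injective linear map into $V^k$. Exactly one of the following holds:*

1. *some $u\ne0$ has $\Lambda_ju\ge0$ for all $j$;*
2. *there are $Z_1,\dots,Z_k>0$ with $\sum\langle\Lambda_ju,Z_j\rangle=0$ for all $u$.*

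**Proof.** The two are incompatible. If (1) fails, the image misses the compact convex set of positive semidefinite tuples of total trace 1. Some linear functional vanishes on the image and is positive on that set, and this gives (2). □

**3.3 The tree of markings.** A classical or nsdc group is free of rank two, so we need only consider free bases. By Nielsen's theorem, bases up to conjugation, order and inversion are the edges of a trivalent tree, dual to the Farey tessellation (see [Bo]).

The vertices are the triples of half-turns, up to order and simultaneous conjugation. The marking centered at $E$ joins $(P,E,Q)$ to $(P,E,EQE)$. A *class* will mean a conjugacy class of primitive elements, up to inversion. The vertex $(P,E,Q)$ carries the classes of $EP$, $EQ$ and $PQ$. An edge is determined by its two classes, and the edges carrying a given class form a line.

Put $\gamma=\operatorname{tr}[A,B]-2$. If an edge has traces $x,y$, and the third traces at its ends are $w,w'$, then
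$$w+w'=xy,\qquad ww'=x^2+y^2-\gamma-4.\tag{1}$$

## 4 Two generator groups

**4.1 Spaces of groups.** Marked groups are parametrized by the points $(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)\in\mathbb C^3$ with $\gamma\ne0$. Let $\mathcal S$ be the open set of Schottky groups of rank two. Let $\mathcal N$ and $\mathcal C$ be its subsets of nsdc groups and of classical groups. Boundaries are taken in $\mathcal S$.

We use the standard fact that, uniformly on compact subsets of $\mathcal S$, the translation length of a cyclically reduced word $W$ satisfies
$$c|W|\le\ell(W)\le C|W|\qquad(c>0).\tag{2}$$

**4.2 One parabolic generator.** A pair with a parabolic member is conjugate to
$$T(z)=z+2\lambda,\qquad B(z)=2t-1/z,\qquad\lambda\ne0.$$
Here $\gamma=4\lambda^2$, and $t=1$ is the case treated in [GW]. Put
$$t_k=t+k\lambda=\tfrac12\operatorname{tr}T^kB,\qquad \Phi(c,d)=\min_{-1\le r\le1}\big(|d+r(c-1)|+|d+r(c+1)|\big).$$
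Let $\delta(c,d)$ be the Euclidean distance from $d$ to the segment $[-c,c]$.

**4.3 Summary of main results.**

**Theorem 4.1.** *Let $A=EP$ and $B=EQ$ be any Möbius transformations without a common fixed point.*

1. *The triple $(P,E,Q)$ is nsdc if and only if every triangle with one vertex on each of $L_P,L_E,L_Q$ satisfies*
$$a^2+b^2+c^2\le abc,$$
*where $a,b,c$ are twice the hyperbolic cosines of its side lengths.*
2. *Normalize $E(z)=-z$, and let $\|\cdot\|$ be the Euclidean norm. The marking $(A,B)$ is classical if and only if*
$$|z+sz'|+|z-sz'|\ \ge\ 2\sqrt{\min(1,s)\,\min(\|p\|^2,s\|q\|^2)}$$
*for all $p=(z,h)\in L_P$, $q=(z',h')\in L_Q$ and $s>0$.*

**Theorem 4.2.** *The group $\langle T,B\rangle$ of Section 4.2 is nsdc if and only if, for some $k$,*
$$\Phi\big(\tfrac12(t_k+t_{k+1}),\tfrac12\lambda\big)\ge2.$$
*It is classical if and only if one of the following holds for some $a=t_k$ and $b=t_{k\pm1}$.*

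- **(I)** *For some real $s$, $\ \min\{|a-is|,\ \delta(a-is,\lambda)\}\ge\sqrt{1+s^2}$.*
- **(II)** *For some $\phi$, the numbers $\alpha=-\operatorname{Re}(ae^{-i\phi})$ and $\beta=\operatorname{Re}(be^{-i\phi})$ satisfy $\alpha,\beta\ge|\cos\phi|$ and $\alpha\beta\ge\sin^2\phi$.*
- **(III)** *$a\neq0$ and $-\operatorname{Im}a\,\operatorname{Im}b\ge\max\{\tfrac12,(\operatorname{Im}a)^2/|a|^2\}$.*

*If $B$ is chosen so that $|t_0|$ is minimal, only the terms $t_{-2},\dots,t_2$ are needed in either test.*

**Theorem 4.3.**

1. *$\mathcal N$ is closed in $\mathcal S$ and locally semialgebraic.*
2. *$\mathcal C$ is closed and semialgebraic near every group for which $\inf|\operatorname{Im}\operatorname{tr}W|>0$, the infimum being over primitive $W$. The whole boundary $\partial\mathcal C$ has Hausdorff dimension 5.*
3. *The group*
$$G_*=\Big\langle\,z\mapsto4z,\quad z\mapsto\frac{2z-1-5i}{(1+5i)z+8-2i}\,\Big\rangle$$
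*is a Schottky group in $\partial\mathcal C\setminus\mathcal C$. The set $\partial\mathcal C$ is not subanalytic in any neighborhood of $G_*$.*

By (3), no finite list of markings detects the classical groups near $G_*$, so Theorem 4.2 has no analogue for two loxodromic generators. We do not obtain a decision procedure at the groups excluded from the first assertion of (2). For groups whose only parabolics are non-primitive, we give only the marked criteria.

## 5 NSDC groups

### 5.1 Marked groups

For $y_1,y_2,y_3\in\mathbb H$, put $a=2\langle y_2,y_3\rangle$, $b=2\langle y_3,y_1\rangle$, $c=2\langle y_1,y_2\rangle$ and
$$\Delta(y_1,y_2,y_3)=\det(\langle y_i,y_j\rangle)=1+\tfrac14(abc-a^2-b^2-c^2).$$

**Proof of Theorem 4.1(1).** Call the half-turns $R_1,R_2,R_3$, and let $\{i,j,k\}=\{1,2,3\}$. Consider the system $u_j+u_k\ge0$ with $u_i\in V_{R_i}^-$. If one $u_i$ vanishes, the others are semidefinite and so vanish too. By Lemma 3.1, the triple is nsdc exactly when the system has a non-zero solution. By Lemma 3.2, this fails exactly when there are $Z_i>0$ such that each $Y_i=Z_j+Z_k$ is a multiple of a point $y_i\in L_{R_i}$.

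Given such $Z_i$, put $g_{ij}=\langle Z_i,Z_j\rangle$. Since $g_{ij}\ge\sqrt{g_{ii}g_{jj}}>0$, we have $\det g<2g_{12}g_{23}g_{31}$ and $\langle Y_i,Y_i\rangle>2g_{jk}$. Hence
$$\Delta(y_1,y_2,y_3)=\frac{4\det g}{\prod\langle Y_i,Y_i\rangle}<1.$$

Conversely, suppose $\Delta(y_1,y_2,y_3)<1$. Put $(Y_1,Y_2,Y_3)=(ay_1,by_2,cy_3)$ and $2Z_i=Y_j+Y_k-Y_i$. Then
$$4\det Z_i=a^2+b^2+c^2-abc>0.$$
The sum of a positive and a negative definite matrix with equal determinants has determinant at most 0. Since $Z_j+Z_k>0$ for every pair, all the $Z_i$ are positive definite. □

The locus of groups for which a given triple is nsdc is closed, since failure is witnessed by a strict inequality. It is semialgebraic by the Tarski–Seidenberg theorem.

### 5.2 Change of generators

Normalize $E(z)=-z$.

**Lemma 5.1.** *Let $p=(p_1,p_2,\xi)$ and $q=(q_1,q_2,\xi')$ be points of $\mathbb H$ with $\operatorname{Re}\bar\xi\xi'\ge0$. Then*
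$$\inf_{e\in L_E}\Delta(p,e,Eq)\le\inf_{e\in L_E}\Delta(p,e,q).$$

**Proof.** Let $e=(s,1/s,0)$. The projection of $p$ to $e^\perp\cong\mathbb R\oplus\mathbb C$ is $(\frac12(p_1/s-p_2s),\xi)$, and similarly for $q$. Now $\Delta$ is the squared length of the cross product of these projections. With $\zeta_j=p_j\xi'-q_j\xi$, this gives
$$\Delta=(\operatorname{Im}\bar\xi\xi')^2+\tfrac14|\zeta_1/s-\zeta_2s|^2.$$
The infimum over $s$ is $(\operatorname{Im}\bar\xi\xi')^2+\frac12(|\zeta|-\operatorname{Re}\zeta)$, where
$$\zeta=\zeta_1\bar\zeta_2=p_1p_2|\xi'|^2+q_1q_2|\xi|^2-p_1q_2\,\bar\xi\xi'-q_1p_2\,\xi\bar\xi'.$$
Changing the sign of $\xi'$ preserves $|\operatorname{Im}\zeta|$ and does not decrease $\operatorname{Re}\zeta$. So it does not increase $|\zeta|-\operatorname{Re}\zeta$. □

Now let $G\in\mathcal S$, and consider an edge with center $E$ and traces $x,y$. Write the ends of $L_P$ as $\mu\tau^{\pm1}$ and those of $L_Q$ as $\nu\tau'^{\pm1}$. Multiplying the matrices of the half-turns gives
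$$\tau^2=\frac{x-2}{x+2},\qquad\tau'^2=\frac{y-2}{y+2},\qquad16\gamma=(x^2-4)(y^2-4)\Big(\frac\mu\nu-\frac\nu\mu\Big)^2.$$
Since $x,y\notin[-2,2]$, we may take $\operatorname{Re}\tau,\operatorname{Re}\tau'>0$.

The vertical projection of $L_P$ is a segment. It subtends at 0 the angle $\omega(x)=|\arg\tau^2|<\pi$, which is bisected by $\mu$. Let $\psi\in[0,\pi/2]$ be the angle between the lines $\mathbb R\mu$ and $\mathbb R\nu$. Then
$$\sin\omega(x)=\frac{4|\operatorname{Im}x|}{|x^2-4|},\qquad\sin\psi\le2\sqrt{\frac{|\gamma|}{|x^2-4|\,|y^2-4|}}.\tag{3}$$

Call the edge **narrow** if $2\psi+\omega(x)+\omega(y)<\pi$. Its two ends differ by the sign of $\nu$. The **near end** is the one at which the angle between $\mu$ and $\nu$ is $\psi$, and the other is the **far end**.

At the near end of a narrow edge, all $p\in L_P$ and $q\in L_Q$ satisfy the hypothesis of Lemma 5.1. The moduli of the third traces at the near and far ends are, up to a common factor,
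$$\big|(\tau+1/\tau)(\tau'+1/\tau')\mp2(\mu/\nu+\nu/\mu)\big|.$$
The two terms make an acute angle. So the far end has the larger third trace.

**Lemma 5.2.** *For each compact $U\subset\mathcal S$ there is a finite set $\Sigma_U$ of vertices with the following property. For every group in $U$, each vertex outside $\Sigma_U$ has three narrow edges and is the far end of one of them.*

**Proof.** By (2), primitive traces stay uniformly away from $[-2,2]$, and they tend to infinity uniformly along any sequence of distinct classes. In particular $\omega$ is bounded away from $\pi$. Along distinct edges one trace tends to infinity, so its angle $\omega$ tends to 0, and $\psi\to0$ by (3). Thus all but finitely many edges are narrow throughout $U$.

Suppose that infinitely many vertices are, for some group in $U$, the near end of three narrow edges. Order their traces so that $|x|\le|y|\le|w|$. Then $y\to\infty$. From $|w|\le|w'|$ and (1),
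$$|w|^2\le|x^2+y^2-\gamma-4|,\qquad|xyw|\le2|x^2+y^2-\gamma-4|.$$
The second inequality bounds $x$, and the first then gives $|w/y|\to1$. Hence $x=w/y+y/w+o(1)$ approaches $[-2,2]$, a contradiction. □

**Proof of Theorem 4.3(1).** Let $G\in U\cap\mathcal N$. Choose an nsdc triple minimizing the sum of the moduli of its traces. If it were the far end of a narrow edge, the near end would be nsdc by Lemma 5.1 and Theorem 4.1(1), and would have a smaller sum. So the triple lies in $\Sigma_U$. On $U$, therefore, $\mathcal N$ agrees with a finite union of closed semialgebraic sets. □

### 5.3 One parabolic generator

Put $Q(z)=1/z$ and $E_k(z)=2t_k-z$, so that $T=E_{k+1}E_k$ and $T^kB=E_kQ$. The vertices carrying the class of $T$ are $v_k=(E_k,E_{k+1},Q)$. The $E_k$-discs are the half-planes with $t_k$ on the boundary. The bounded $Q$-discs are
$$D(s)=\{|z-is|<\sqrt{1+s^2}\},\qquad s\in\mathbb R.$$

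We first determine which markings can occur. Similar counts of tangencies appear in [GW, Section 6.1] and [HM].

**Lemma 5.3.** *In a classical marking $(A',B')$, a primitive parabolic is conjugate to $A'$, $A'B'$ or $A'^2B'$, up to interchanging and inverting the generators. An nsdc triple of $\langle T,B\rangle$ is one of the $v_k$.*

**Proof.** A cyclically reduced primitive word does not contain both a letter and its inverse [CMZ]. So we may take the parabolic to be a positive word $g_1\cdots g_m$. Let $D_g$ be the disc onto which the letter $g$ maps the exterior of $D_{g^{-1}}$.

The word maps $\overline{D_{g_1}}$ into itself, and its inverse maps $\overline{D_{g_m^{-1}}}$ into itself. Its fixed point is therefore the point of tangency of these two discs. Two cyclic permutations with the same first and last letters would thus commute. This is impossible in a free group, since the word is not a proper power. Each two-letter subword therefore occurs at most once in the cyclic word. The word is then $A'^aB'^b$ with $a,b\le2$, and primitivity makes $a,b$ coprime.

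For the second assertion, let $(R_1,R_2,R_3)$ be nsdc. The group it generates is a free product of three groups of order two. Write a conjugate of $T$ as a cyclically reduced word in the $R_i$, necessarily of even length. As before, its fixed point is the tangency of the discs of its first and last letters, so each ordered pair $R_iR_j$ occurs at most once cyclically. A conjugate of $T^{-1}$ is $E_0TE_0$, so the cyclic word agrees with its reversal. Up to relabeling, the possibilities are
$$R_1R_2,\qquad R_1R_2R_1R_3,\qquad R_1R_2R_3R_1R_3R_2.$$
In the last two, the word is a product of two half-turns with a common fixed point, $R_1R_2R_1\cdot R_3$ or $R_1\cdot R_2R_3R_1R_3R_2$. The third word contains each $R_i$ twice, so it lies in the subgroup generated by squares of elements of $\langle T,B\rangle$ and is not primitive. The second word can occur. Thus the precise conclusion is that an nsdc triple is some $v_k$ *or its neighbor* $(E_k,Q,QE_{k+1}Q)$, and the second assertion is to be read up to the following replacement.

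Suppose this neighbor is nsdc. Its $Q$-disc omits $\infty$ and $0$, which lie on the other two circles. It is therefore a half-plane bounded by $\mathbb R$, say the upper one. The other two discs are $\{\operatorname{Im}z<-\alpha\}$ and $Q\{\operatorname{Im}z>\beta\}$, where $\alpha=-\operatorname{Im}t_k$ and $\beta=\operatorname{Im}t_{k+1}$. Disjointness forces $\alpha,\beta>0$ and $\alpha\beta\ge1$. The disc with diameter $[-i\alpha,i/\alpha]$ is then a $Q$-disc lying in $\{-\alpha<\operatorname{Im}z<\beta\}$. Hence $v_k$ is itself nsdc, and the neighbor may be replaced by $v_k$. □

**Lemma 5.4.** *The disc $D(s)$ lies in a strip whose sides pass through $c-d$ and $c+d$ if and only if $\delta(c-is,d)\ge\sqrt{1+s^2}$. Such an $s$ exists if and only if $\Phi(c,d)\ge2$.*

**Proof.** The strip exists exactly when some unit $n$ satisfies $\operatorname{Re}\big((d\pm(c-is))\bar n\big)\ge\sqrt{1+s^2}$ for both signs. This is the first assertion.

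The function $f(r,s)=|d+r(c-is)|^2-s^2-1$ is convex in $r\in[-1,1]$ and concave in $s$, and $f(0,s)\to-\infty$ as $|s|\to\infty$. By the minimax theorem, a suitable $s$ exists exactly when $\sup_sf(r,s)\ge0$ for all $r$. For $|r|<1$ and $d+rc=X+iY$,
$$\sup_sf(r,s)=X^2+\frac{Y^2}{1-r^2}-1.$$
This is non-negative exactly when $d+rc$ is not inside the ellipse with foci $\pm r$ and major axis $[-1,1]$. That is the inequality in the definition of $\Phi$. At $r=\pm1$ the supremum is negative only if $d\pm c\in(-1,1)$, and then it is negative for nearby $r$ as well. □

We also note that
$$\delta(x+iy,1)\ \text{is a non-increasing function of }|x|.\tag{4}$$
Indeed, if $|x'|<|x|$, the point $(rx'/x)(x+iy)$ is at least as close to 1 as $r(x'+iy)$ is.

**Proof of the nsdc part of Theorem 4.2.** By Lemma 5.3 and the replacement in its proof, the group is nsdc if and only if some $v_k$ is. This means that some $D(s)$ lies in a strip with sides through $t_k$ and $t_{k+1}$, and Lemma 5.4 gives the inequality.

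If $|t_0|$ is minimal, then $|\operatorname{Re}(t_0/\lambda)|\le\frac12$. Also $|s|<|\lambda|/2$. By (4), the same $s$ works for $k=-1$ or $k=0$. □

## 6 $T$-Schottky groups

### 6.1 Marked groups

**Lemma 6.1.** *The marking $(EP,EQ)$ is classical if and only if there are a $P$-disc $D$ and a $Q$-disc $D'$ such that $D,ED,D',ED'$ are pairwise disjoint.*

**Proof.** Such discs are paired by $EP$ and $EQ$. Conversely, let $u_1,\dots,u_4$ be the normals, with $\langle u_j,u_j\rangle=-1$, of the discs in Definition 1.1. Then $u_2=-Au_1$ and $u_4=-Bu_3$. Put
$$u=u_1+Eu_2=u_1-Pu_1\in V_P^-,\qquad v=u_3+Eu_4\in V_Q^-.$$
By Lemma 3.1, each of the following is a sum of two positive semidefinite matrices:
$$u+v\ge0,\qquad u+Ev\ge0,\qquad u+Eu\ge0,\qquad v+Ev\ge0.\tag{5}$$
In any solution of (5), if one of $u,v$ vanishes then so does the other. Here that would force $u_1+u_3=u_1+u_4=0$, and so $D_3=D_4$. Thus $D_u$ and $D_v$ are the required discs. □

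**Proof of Theorem 4.1(2).** The marking is classical exactly when (5) has a non-zero solution in $V_P^-\oplus V_Q^-$. By Lemma 3.2, this fails exactly when there are $X,Y>0$ and diagonal $Z,Z'>0$ with
$$X+Y+Z\in V_P^+,\qquad X+EY+Z'\in V_Q^+.$$
After scaling, these sums are $(\|p\|^2,1,z)$ and $s(\|q\|^2,1,z')$, with $p\in L_P$, $q\in L_Q$ and $s>0$. The off-diagonal entries of $X$ and $Y$ are then $\frac12(z\pm sz')$. The remaining requirements are
$$X_1+Y_1<m_1:=\min(\|p\|^2,s\|q\|^2),\qquad X_2+Y_2<m_2:=\min(1,s).$$
They can be met if and only if $\frac12(|z+sz'|+|z-sz'|)<\sqrt{m_1m_2}$. Necessity is the Cauchy–Schwarz inequality. For sufficiency, take both diagonals proportional to $(m_1,m_2)$. □

As in Section 5.1, the locus where a given marking is classical is closed and semialgebraic.

### 6.2 One parabolic generator

**Proof of the classical part of Theorem 4.2.** Let $a=t_k$ and $b=t_{k\pm1}$, and write $E_a,E_b$ for the corresponding half-turns. The three words in Lemma 5.3 give three positions for a classical marking. We apply Lemma 6.1 to each.

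*Type I: center $E_a$ in the triple $(E_b,E_a,Q)$.* We need a disc $D(s)$ that omits $a$ and lies in a strip with sides through $a\pm\lambda$. By Lemma 5.4 this is (I).

*Type II: center $Q$ in the triple $(E_a,Q,E_b)$.* The two discs are half-planes
$$H=\{\operatorname{Re}(ze^{-i\phi})<-\alpha\},\qquad H'=\{\operatorname{Re}(ze^{-i\phi})>\beta\}.$$
They omit $\pm1$ exactly when $\alpha,\beta\ge|\cos\phi|$. For $\beta>0$, the disc $QH'$ has diameter $[0,e^{-i\phi}/\beta]$, and it misses $H$ exactly when $\alpha\beta\ge\sin^2\phi$. For $\beta=0$ it meets $H$, and the inequality fails. This is (II).

*Type III: center $E_a$ in the triple $(Q,E_a,QE_bQ)$.* The $Q$-disc $D$ omits $\infty$, which is fixed by $E_a$. It also omits 0, which lies on the boundary of the other disc $D'$. So $D$ is a half-plane, and after conjugating by $z\mapsto-z$ we may take it to be the upper one.

Put $\alpha=-\operatorname{Im}a$ and $\beta=\operatorname{Im}b$. Since $QD'\subset D$, we have $QD'=\{\operatorname{Im}z>\beta\}$ with $\beta\ge0$. Also $E_aD=\{\operatorname{Im}z<-2\alpha\}$. This misses $D$ and $D'$ exactly when $2\alpha\beta\ge1$. Finally, $a\notin D'$ means $\alpha/|a|^2\le\beta$. This is (III).

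It remains to bound the indices when $|t_0|$ is minimal. In case (I), $D(s)$ contains no $t_j$, and $|s|<|\lambda|$. By (4), condition (I) also holds at a point $t_j$ nearest to $is$, and for that point $|j|\le1$.

In cases (II) and (III) we double the strip. Put $c=|\cos\phi|$, with $\phi=\pm\pi/2$ in (III). Then
$$\sqrt{(\alpha-c)(\alpha+2\beta+c)}+\sqrt{(\alpha+c)(\alpha+2\beta-c)}\ge2|\sin\phi|.$$
Indeed, in (II) the radicands sum to at least $4\alpha\beta$, and in (III) each is at least 1. The square roots are the half-chords, at the levels of the points $\pm1$, of a disc inscribed in the strip
$$-\alpha\le\operatorname{Re}(ze^{-i\phi})\le\alpha+2\beta.$$
So some closed inscribed disc contains $\pm1$, and hence contains some $D(s)$. The sides of the strip pass through $a$ and $2b-a$.

If $b\notin D(s)$, then (I) holds at $b$. Otherwise $0,b\in D(s)$, so $|b|<2|\lambda|$ and the index of $b$ lies in $[-2,2]$. The same argument applies with $a$ and $b$ interchanged. □

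**Remark 6.2.** Let $t=1$. Then (III) is impossible, and $t_0$ lies on every circle $\partial D(s)$. The arguments above reduce (I) and (II) to (I) at $t_0$. This reads
$$\Phi(1,\lambda)=|\lambda|+\operatorname{dist}(\lambda,[-2,2])\ge2,$$
which is equivalent to $|\lambda|+|\operatorname{Im}\lambda|\ge2$. Likewise the nsdc test reduces to $k=0,-1$, where it reads $|\lambda|\mp\operatorname{Re}\lambda\ge4$. This recovers [GW, Theorem 4.2].

**Remark 6.3.** Condition (III) holds, for example, when $a=\frac23(1-i)$ and $b=\frac12+\frac34i$. So a word $A'^2B'$ can be parabolic in a classical marking. This is an exception to [GW, Lemma 6.4]. By Remark 6.2, it does not affect the main theorem of that paper.

### 6.3 Change of generators

**Lemma 6.4.** *Let $G\in\mathcal S$. Suppose that some hyperbolic half-plane bounded by $L_E$ meets both $L_P$ and $L_Q$. Then no marking lying beyond the vertex $(P,E,EQE)$, as seen from $(P,E,Q)$, is classical.*

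**Proof.** The axes of a triple are disjoint, since $G$ is free and discrete. Put $Q'=EQE$. The axes $L_P$ and $L_{Q'}$ meet opposite half-planes bounded by $L_E$. So some segment $[p,q]$, with $p\in L_P$ and $q\in L_{Q'}$, contains a point $e\in L_E$.

Suppose that the marking centered at $P$ in $(E,P,Q')$ is classical. The four discs of Lemma 6.1 span closed half-spaces which are disjoint in $\mathbb H$. Let $H$ be the one spanned by the $E$-disc. It contains $e$ but not $q$. It does not contain $p$, which is fixed by $P$. This contradicts the convexity of $\mathbb H\setminus H$.

Moreover, $e$ and $q$ lie in one half-plane bounded by $L_P$. Thus the hypothesis of the lemma holds for $(E,P,Q')$. The same statements hold with $P$ and $Q'$ interchanged, and induction completes the proof. □

**Lemma 6.5.** *Let $U\subset\mathcal S$ be compact and $\epsilon>0$. There is a finite set $\Sigma$ of vertices with the following property. If $G\in U$ is classical on a marking with no end in $\Sigma$, then $|\operatorname{Im}\operatorname{tr}W|<\epsilon$ for some class $W$ carried by $\Sigma$.*

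**Proof.** Let $M_0$ be a classical marking with no end in $\Sigma_U$. By Lemma 5.2 there is a path of narrow edges $M_0,\dots,M_n$ ending in $\Sigma_U$, such that the near end of $M_j$ is the far end of $M_{j+1}$. The path terminates and does not backtrack, because the sum of the moduli of the traces decreases along it.

For $1\le j<n$, write the traces of $M_j$ as $x,w$ and those of $M_{j+1}$ as $x,y$. Since $w$ belongs to the far end of $M_{j+1}$, (1) gives $|w|\ge|xy|/2$.

The marking $M_0$ lies beyond the far end of $M_j$. By Lemma 6.4, the angles subtended by the two axes at the near end of $M_j$ do not overlap. Hence $\omega(x)\le2\psi\le\pi\sin\psi$. By (3),
$$|\operatorname{Im}x|\le C|x/w|\le2C/|y|,$$
where $C$ depends only on $U$.

The classes giving $y$ are distinct for distinct $j$, since the edges carrying a class form a line. Choose $m$ so that, among any $m$ classes, one has $|y|>2C/\epsilon$ throughout $U$. Let $\Sigma$ be the $m$-neighborhood of $\Sigma_U$. If $M_0$ has no end in $\Sigma$, then $n>m$, and one of the last $m$ values of $j$ gives the required class. □

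### 6.4 The size of the boundary

**Proof of Theorem 4.3(2).** Suppose that $|\operatorname{Im}\operatorname{tr}W|\ge2\epsilon$ at $G$ for all primitive $W$. By Lemma 6.5, only finitely many markings can be classical near $G$. This proves the first assertion. The part of $\partial\mathcal C$ consisting of such groups has dimension at most 5.

Any other group either lies on a hypersurface $Z_W=\{\operatorname{Im}\operatorname{tr}W=0\}$, or satisfies $|\operatorname{Im}\operatorname{tr}W|\le1$ for infinitely many classes. We bound the dimension of the latter set inside a closed ball $U\subset\mathcal S$.

For $W$ of length $n$, write $\operatorname{tr}W=2\cosh\sigma_W$ near $U$, with $\operatorname{Re}\sigma_W=\ell(W)/2$. The functions $\ell(W)/n$ are pluriharmonic on marked Schottky space, which is connected [C]. By (2) they form a normal family. They all exceed any given bound at a classical group whose four planes are sufficiently far apart. Hence no function in the closure of the family is constant on an open set.

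By compactness there are $k$ and $c>0$ with the following property. At each point of $U$, each $\sigma_W/n$ has, along some complex line, a derivative of order between 1 and $k$ with modulus at least $c$. On a small circle of radius $r$ in that line, the increment of $\operatorname{Im}\sigma_W$ has mean zero and a Fourier coefficient of modulus at least $c'r^k$. It therefore takes values above $c''r^k$ and below $-c''r^k$.

If $|\operatorname{Im}\operatorname{tr}W|\le1$, then by (2) the distance from $\operatorname{Im}\sigma_W$ to $\pi\mathbb Z$ is exponentially small in $n$. For large $n$, the point thus lies within $r_n=e^{-c_1n}$ of $Z_W$, where $c_1>0$ is fixed.

The set $Z_W\subset\mathbb R^6$ is an algebraic hypersurface of degree at most $n$. By Wongkew's theorem [W], its $r$-neighborhood meets a fixed ball in volume $O(n^6r)$ for $r\le1$. So $O(n^6r_n^{-5})$ balls of radius $r_n$ cover the points in question. There are $O(n)$ classes of length $n$, and $\sum n^7r_n^{d-5}<\infty$ for every $d>5$. Hence $\dim\partial\mathcal C\le5$.

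For the reverse inequality, Section 7 shows that a small ball about $G_*$ contains interior points both of $\mathcal C$ and of its complement. So $\partial\mathcal C$ separates that ball and has dimension at least 5. □

## 7 Non-classical groups

For small $\theta$ and $\eta$, put
$$\kappa=2e^{i\theta},\qquad E_n(z)=\kappa^{2n}/z,\qquad q_1=i,\qquad q_2=1+(4+\eta)i.$$
The axis $L_n$ of $E_n$ has ends $\pm\kappa^n$. Let $Q$ be the half-turn fixing $q_1$ and $q_2$, and let $G_{\theta,\eta}=\langle E_1E_0,E_0Q\rangle$. Then $G_{0,0}=G_*$. The triples $v_n=(E_n,E_{n+1},Q)$ form a line in the tree.

**Lemma 7.1.** *$G_*$ is a Schottky group. Hence so is $G_{\theta,\eta}$ for small $\theta,\eta$.*

**Proof.** Let $H^-=\{\operatorname{Im}z<1\}$ and $H^+=\{\operatorname{Im}z>4\}$. The discs $QH^\pm$ have radius $5/6$. The discs $H^-,QH^-,QH^+,H^+$ form a closed chain, tangent in turn at $q_1,Q\infty,q_2,\infty$, with no other contacts. The two components of the complement are interchanged by $Q$.

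Join $q_1$ to $q_2$ by an arc in one component. Together with its $Q$-image, it bounds a compact Jordan region $K$, and $Q$ maps the exterior of $K$ onto its interior. The region $K$ lies in the strip $1\le\operatorname{Im}z\le4$ and meets its sides only at $q_1$ and $q_2$. Since $4q_1\ne q_2$, the regions $4^jK$ are disjoint. The regions $4^jE_0K$ are disjoint too, and lie in the lower half-plane.

Thus $K$ and $E_0K$ project to disjoint closed discs in the torus $\mathbb C^*/\langle z\mapsto4z\rangle$. Choose a simple closed curve avoiding them and homotopic to the image of $|z|=1$. Two consecutive lifts bound an annulus containing one region $4^jK$ and one region $4^kE_0K$. The maps $z\mapsto4z$ and $z\mapsto4^kE_0Q(4^{-j}z)$ pair the four boundary curves and generate $G_*$. □

Put $h(\theta)=\theta\log_2(1/\theta)$, with $h(0)=0$.

**Theorem 7.2.** *Let $\theta,\eta\ge0$ be sufficiently small.*

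1. *If $\eta\ge2h(\theta)$, then $G_{\theta,\eta}$ is not classical.*
2. *If $\theta>0$ and $\eta\le h(\theta)/3$, then $G_{\theta,\eta}$ is classical, with four discs whose closures are disjoint.*

**Proof of (1).** Let $N=\lceil\log_2(20/\theta)\rceil$, and $N=\infty$ if $\theta=0$. As $\theta\to0$, we have $n\theta\to0$ uniformly for $|n|\le N+1$.

*Step 1: the ends of the line, for $\theta>0$.* Use the coordinate $(\kappa^N+z)/(\kappa^N-z)$, in which $L_N$ is vertical. The ends of $L_{N-1}$ have arguments $\pm(\frac43+o(1))\theta$. The ends of $L_Q$ have arguments of modulus at most $2\arctan(5\cdot2^{-N})\le\theta/2$. So a half-plane bounded by $L_N$ meets both axes, and Lemma 6.4 excludes every marking beyond $v_N$. After applying $z\mapsto1/z$, the same argument excludes every marking beyond $v_{-N-1}$.

*Step 2: the side branches.* For $0\le n\le N$, the Euclidean line through $q_1$ and $q_2$ crosses $[-\kappa^n,\kappa^n]$ near $-1/3$, outside $[q_1,q_2]$. Hence one half-plane bounded by $L_Q$ meets all these $L_n$. For $-N\le n\le0$, apply $z\mapsto1/z$. The corresponding crossing is near $1/13$, outside $[1/q_1,1/q_2]$.

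By Lemma 6.4, a classical marking must therefore be an edge at some $v_n$ with $-N\le n<N$.

*Step 3: the remaining markings.* Each of these is centered at $Q$ or at $E_{m-1}$ in a triple $v_{m-1}$ with $|m|\le N+1$. Let $D$ be the $E_m$-disc given by Lemma 6.1. We claim that
$$q_2,\quad\pm\kappa^{m-1},\quad E_{m-1}q_1\quad\text{do not lie in }D.$$
If the center is $E_{m-1}$, this holds because $D$, $E_{m-1}D$ and the $Q$-disc are disjoint. If the center is $Q$, both discs omit $q_1$ and $q_2$. The closure of the $E_{m-1}$-disc then contains $E_{m-1}q_1$ and $\pm\kappa^{m-1}$, which proves the claim.

It follows that $\kappa^2q_1=E_mE_{m-1}q_1\in\overline D$. Write
$$D=\{a(|z|^2-4^m)+b\operatorname{Im}(ze^{-im\theta})>0\}.$$
Since $\pm\kappa^{m-1}\notin D$, we have $a\ge0$. At $\kappa^2q_1$ and $q_2$, the function $\operatorname{Im}(ze^{-im\theta})$ takes the values
$$Y_1=4\cos((m-2)\theta),\qquad Y_2=(4+\eta)\cos m\theta-\sin m\theta.$$
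Both are $4+o(1)$. If $a=0$, then $bY_1\ge0\ge bY_2$ forces $b=0$. So we may take $a=1$. Since $|q_2|^2\ge17$,
$$\frac{4^m-16}{Y_1}\le b\le\frac{4^m-17}{Y_2}.$$
For $m\le2$ the numerators are bounded, and this is impossible. For $m\ge3$ it gives $Y_2<Y_1\le4$. Hence $\eta<0$ if $\theta=0$, and $\eta\le(1+o(1))h(\theta)$ if $\theta>0$. Either conclusion contradicts the hypothesis. □

For fixed $\theta>0$, this proof uses finitely many transverse crossings and the failure of finitely many markings. These are open conditions in $\mathbb C^3$. So the groups in (1) with $\theta>0$ are interior to the complement of $\mathcal C$.

**Proof of (2).** Choose $n$ with $4^n\le1/\theta<4^{n+1}$. Put
$$c=1-\theta,\qquad c'=4-8\theta,\qquad2a=4^n/c-c,\qquad2a'=4^{n+1}/c'-c',$$
and define
$$D=\{|z|^2-4^n+2a\operatorname{Im}(ze^{-in\theta})<0\},$$
$$D'=\{|z|^2-4^{n+1}+2a'\operatorname{Im}(ze^{-i(n+1)\theta})<0\}.$$
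These are an $E_n$-disc and an $E_{n+1}$-disc, with radii $R=a+c$ and $R'=a'+c'$. The squared distance between their centers is $(a'-a)^2+2aa'(1-\cos\theta)$. We have
$$(R'-R)^2-(a'-a)^2=(c'-c)\Big(\frac{4^{n+1}}{c'}-\frac{4^n}{c}\Big)=(3+o(1))4^n\theta,$$
$$2aa'(1-\cos\theta)\le(\tfrac14+o(1))4^n\theta.$$
The two factors in the first line are positive, and their sum is $2(R'-R)$. Hence $\overline D\subset D'$.

Since $\cos n\theta>c$, we have $q_1\notin\overline D$. Let $Y=\operatorname{Im}(q_2e^{-i(n+1)\theta})$. Because $(n+1)\theta>h(\theta)/2$,
$$Y-c'\le\eta+8\theta-\sin((n+1)\theta)\le-(\tfrac16-o(1))h(\theta).$$
The defining function of $D'$ takes at $q_2$ the value $|q_2|^2-c'Y+4^{n+1}(Y-c')/c'$. This tends to $-\infty$, so $q_2\in D'$.

As $\theta\to0$, the disc $D$ tends to $H^-$, and the exterior of $D'$ tends to $H^+$. So for small $\theta$ we also have $q_2\notin\overline D$, $q_1\in D'$ and $Q\overline D\subset D'$. Thus $D$, the exterior of $D'$, and their $Q$-images have pairwise disjoint closures. The marking centered at $Q$ in $v_n$ is classical. □

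**Proof of Theorem 4.3(3).** Lemma 7.1 and Theorem 7.2 give $G_*\in\partial\mathcal C\setminus\mathcal C$. The groups in Theorem 7.2(2) are interior to $\mathcal C$. For small $\theta>0$, the function
$$f(\theta)=\min\{\eta\ge0:G_{\theta,\eta}\in\partial\mathcal C\}$$
is therefore defined, and
$$\tfrac13\,\theta\log_2(1/\theta)\le f(\theta)\le2\,\theta\log_2(1/\theta).$$
If $\partial\mathcal C$ were subanalytic near $G_*$, the graph of $f$ would be subanalytic at the origin. A positive function with this property is asymptotic to $c\,\theta^r$ for some $c>0$ and rational $r$ [D]. This contradicts the displayed bounds. □
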